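\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}

\def\d{\mathrm{d}}
\def\Trh{T_\mathrm{RH}}
\def\Tmax{T_\mathrm{max}}
\def\Tinst{T_\mathrm{inst}}
\def\Yinst{Y_\mathrm{inst}}
\def\yinst{y_\mathrm{inst}}
\def\Yobs{Y_\mathrm{obs}}
\def\rhoend{\rho_\mathrm{end}}
\def\Mp{M_\mathrm{P}}
\def\sigmae{\overline{\sigma}_\mathrm{e}}

\begin{document}

\title{What direct detection implies for any reheating history:
optimal bounds from freeze-in}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For dark matter frozen in through an ultra-light dark photon, the null results of DAMIC-M, PandaX and LZ have been turned into lower bounds on the reheating temperature $\Trh$. These bounds assume that reheating is instantaneous or follows a power law. In this work, we remove that assumption. We prove that no cosmology with non-negative energy densities and non-decreasing plasma entropy freezes in more dark matter than the standard one. The excluded mass windows therefore stay closed in all such cosmologies, and a candidate heavier than 10~GeV requires the plasma to have been hotter than about 7~TeV. We then maximize the abundance over all time-dependent inflaton decay rates at fixed $\Trh$, which gives the optimal lower bound on $\Trh$. For a quadratic potential and heavy dark matter it approaches $9.1\,m_\chi r^{7/3}$, where $r\lesssim0.2$ is the ratio of the standard freeze-in cross section to the experimental limit. Finally, we show that the same history maximizes the abundance seeded by inflaton decay, and we obtain the smallest branching ratio that direct detection allows.
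\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dark matter (DM) may interact too weakly with the Standard Model (SM) to have ever been in equilibrium with it. Its abundance can then build up slowly from collisions in the primordial plasma, a process known as freeze-in~\cite{FI}. If the interaction is carried by an ultra-light dark photon~\cite{Benchmark,Bhattiprolu}, scattering is enhanced at small momentum transfer, and the coupling that fixes the abundance can be tested underground.

Experiments have now reached this target. DAMIC-M excludes it for DM masses between 3.5 and 490~MeV~\cite{DAMIC}, and PandaX data extend the window to about 1~GeV~\cite{PandaX,Bertou}. Nuclear recoils test it at higher masses~\cite{Hambye}, where a recast of LZ excludes the range from about 10~GeV to 3~TeV~\cite{BFZ}.

The target depends on cosmology, however. A low reheating temperature suppresses production and calls for a stronger coupling~\cite{Cosme1,Boddy}, so an upper limit on the cross section is a lower limit on $\Trh$. Bertou \textit{et al.}~\cite{Bertou} recently derived this limit from DAMIC-M and PandaX, for instantaneous reheating and for a quadratic inflaton of constant width. They find $\Trh\gtrsim1$~GeV, with a bound that rises roughly in proportion to the DM mass $m_\chi$. Related constraints appear in Ref.~\cite{Cerdeno}. Bernal, Fong and Zapata~\cite{BFZ} had earlier treated the same model with power-law backgrounds.

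These analyses select a history first and compute the abundance afterwards. So do the studies of early matter domination and fast expansion~\cite{Nonstandard}, of time-dependent widths~\cite{Timedep}, of temperature plateaus~\cite{Cosme2}, and the recent surveys of power-law reheating~\cite{General}. Since the actual history is unknown, two questions remain. Can some history enhance production and reopen the excluded windows? And which bound on $\Trh$ survives if nothing is assumed about how the inflaton decays?

In this work, we answer both. The first answer is no. Moreover, a fraction $2/3$ of the instantaneous-reheating limit remains valid, in any cosmology, as a limit on the highest temperature $\Tmax$. For the second question we prove a comparison principle: a history that is hotter at each value of the Hubble rate leaves more DM, dilution included. This identifies the most productive history at given $\Trh$, and hence the exact boundary of the allowed region. The boundary lies below the limits found for particular histories, as it must, and at large $m_\chi$ it falls with the mass. The principle also shows that a constant-width limit holds at full strength for any decay law, once it is read as a limit on the largest decay rate.

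Section~\ref{sec:model} defines the model and the histories. Section~\ref{sec:relic} derives the bounds and applies them to current data. Section~\ref{sec:seed} adds direct inflaton decay into DM, and Section~\ref{sec:conclusion} concludes. Two appendices give details of the production rate.

\section{Dark sector and cosmological histories}\label{sec:model}

\subsection{Benchmark model}

The DM is a Dirac fermion $\chi$ with charge $e'$ under a dark $U(1)$. The dark photon has negligible mass and mixes with the photon with strength $\epsilon$, through hypercharge. Production and scattering both depend only on $\kappa=\epsilon e'/e$, and the reference cross section on electrons is~\cite{Bhattiprolu}
\begin{equation}
\sigmae=\frac{16\pi\alpha^2\kappa^2\mu_{e\chi}^2}{(\alpha m_e)^4},
\end{equation}
with $\mu_{e\chi}$ the reduced mass. The DM density starts from zero and obeys
\begin{equation}\label{eq:boltz}
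\dot n_\chi+3Hn_\chi=R(T),
\end{equation}
where $R\propto\kappa^2$ is the production rate in an equilibrium plasma at temperature $T$. As in Refs.~\cite{Bertou,Boddy,BFZ}, we neglect back-reaction, number-changing processes in the dark sector, and production by particles that have not yet thermalized. The observed abundance corresponds to a final yield $Y=n_\chi/s$ equal to $\Yobs\simeq0.435~\mathrm{eV}/m_\chi$.

\subsection{Reheating histories}

The energy density, pressure and entropy density of the plasma satisfy
\begin{equation}\label{eq:thermo}
\rho_R+p_R=Ts,\quad \d p_R=s\,\d T,\quad \d\rho_R=T\,\d s .
\end{equation}
We allow the number of degrees of freedom $g_\star$ to vary. We use only that the sound speed $c_s^2=\d p_R/\d\rho_R$ lies between $1/6$ and $1/3$, which holds in the SM, including at the QCD crossover~\cite{Borsanyi}. It follows that $p_R\le\rho_R/3$ and that $s/T^3$ is non-decreasing.

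Let $\phi$ stand for everything else, and let $Q(t)$ be the power it transfers to the plasma per unit volume. In a flat expanding Universe,
\begin{align}
\dot\rho_R+3H(\rho_R+p_R)&=Q,\label{eq:rhoR}\\
\dot\rho_\phi+3H(\rho_\phi+p_\phi)&=-Q,\label{eq:rhophi}\\
3\Mp^2H^2=\rho&\equiv\rho_R+\rho_\phi .
\end{align}
We write $H_R(T)=\sqrt{\rho_R/3}/\Mp$ for the expansion rate due to the plasma alone, and consider two classes of histories.

A \emph{general history} has $\rho_\phi\ge0$ and $Q\ge0$, so that the comoving entropy $sa^3$ grows to a final value $S_f$. The pressure $p_\phi$ is unrestricted and $T(t)$ need not be monotonic. This class includes kination, early matter domination, secondary inflation, and any sequence of them.

An \emph{inflaton history} is a general history with
\begin{equation}\label{eq:w}
p_\phi=w\rho_\phi,\qquad 0\le w\le\min_T c_s^2,
\end{equation}
and constant $w$. It starts from $\rho_R=0$ at $\rho=\rhoend$, and $\phi$ eventually disappears. The function $Q(t)$ is otherwise free. The case $w=0$ covers a quadratic inflaton with any time-dependent width, as well as any collection of decaying non-relativistic species. For constant $g_\star$ the range extends to $w=1/3$, the quartic potential. We define $\Trh$ by the equality $\rho_R=\rho_\phi$, as in Ref.~\cite{Bertou}, taking the first crossing if there are several.

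\section{Dark matter relic abundance}\label{sec:relic}

\subsection{The production rate}

With Maxwell-Boltzmann statistics, the rate has the form~\cite{Gondolo}
\begin{equation}\label{eq:rate}
R(T)=T\int\d\hat s\,\sqrt{\hat s}\;W(\hat s)\,K_1(\sqrt{\hat s}/T),
\end{equation}
where $\hat s$ is the squared center-of-mass energy. Through dark-photon exchange, a fermion $f$ contributes to $W$ a positive constant times $b(\beta_f)\,b(\beta_\chi)$~\cite{Bhattiprolu}. Here $\beta_i=\sqrt{1-4m_i^2/\hat s}$ and $b(\beta)=\beta(3-\beta^2)/2$. For a scalar, $b(\beta_f)$ becomes $\beta_f^3$. The same expressions hold above the electroweak transition, with $\beta_f=1$.

All these factors increase with $\hat s$. Substituting $\hat s=z^2T^2$ in Eq.~\eqref{eq:rate} then shows that $R/T^4$ is non-decreasing. Replacing point-like mesons by quarks at the QCD crossover raises it further. On the other hand, Eq.~\eqref{eq:thermo} gives
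\begin{equation}\label{eq:slope}
\frac32\le\frac{\d\ln H_R}{\d\ln T}=\frac{1+p_R/\rho_R}{2c_s^2}\le4 .
\end{equation}
We conclude that
\begin{equation}\label{eq:mono}
h\equiv\frac{R}{3H_R}\ \text{ is non-decreasing in }T .
\end{equation}
By the lower bound in Eq.~\eqref{eq:slope}, so is $R/T$.

Property~\eqref{eq:mono} is the only particle-physics input to our two main inequalities, Eqs.~\eqref{eq:general} and \eqref{eq:Ymax}. Should it fail, they remain true with $h(T)$ replaced by $\max_{T'\le T}h(T')$. Appendix~\ref{app:Z} shows that the $Z$ resonance obeys Eq.~\eqref{eq:mono} up to the electroweak transition, and that this replacement changes the standard yield by about 1\%.

\subsection{The relic abundance in a general history}

Define the rescaled volume $V=a^3/S_f$. Since $\d V=3HV\d t$, Eq.~\eqref{eq:boltz} integrates to
\begin{equation}\label{eq:Y}
Y=\int\frac{R}{3H}\,\d V .
\end{equation}
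After instantaneous reheating to a temperature $T$, one has $H=H_R$ and $V=1/s$. Regarding $h$ as a function of $s$, the yield is then
\begin{equation}\label{eq:Yinst}
\Yinst(T)=\int_0^{s(T)}\frac{h(s')}{s'^2}\,\d s' .
\end{equation}
The standard freeze-in yield is $Y_\infty=\Yinst(\infty)$.

In a general history, $\rho_\phi\ge0$ gives $H\ge H_R$, and entropy growth gives $s\le1/V$. We also have $s\le s_m\equiv s(\Tmax)$. As $h$ is non-decreasing,
\begin{equation}
Y\le\int h(s)\,\d V\le\int_0^\infty h\big(\min\{s_m,1/V\}\big)\,\d V .
\end{equation}
The range $V>1/s_m$ contributes $\Yinst(\Tmax)$. The range $V<1/s_m$ contributes $h(s_m)/s_m$, which is at most $\int_{s_m}^\infty h\,\d s/s^2$. Every general history therefore satisfies
\begin{equation}\label{eq:general}
\boxed{\;Y\le\Yinst(\Tmax)+\frac13\,\frac{R}{sH_R}\bigg|_{\Tmax}\le Y_\infty\;}
\end{equation}
One might have hoped to gain by holding the plasma at $T\sim m_\chi$, or by passing through that temperature several times. Equation~\eqref{eq:general} shows that the entropy needed to do so always cancels the gain.

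The first inequality can be compared directly with instantaneous reheating. Suppose that $h/s^{2/3}$ is non-decreasing between $\Tmax$ and $\frac32\Tmax$. For constant $g_\star$ this is just the monotonicity of $R/T^4$ found above. Since $s(\frac32\Tmax)\ge\frac{27}{8}s_m$, the yield $\Yinst$ grows over this interval by at least
\begin{equation}
\frac{h(s_m)}{s_m^{2/3}}\int_{s_m}^{27s_m/8}\frac{\d s}{s^{4/3}}=\frac{h(s_m)}{s_m}.
\end{equation}
Under this condition, we obtain
\begin{equation}\label{eq:threehalves}
Y\le\Yinst\big(\tfrac32\Tmax\big).
\end{equation}

\subsection{A comparison principle}\label{sec:comparison}

We now turn to inflaton histories. Let $P=p_R+p_\phi$. The sum of Eqs.~\eqref{eq:rhoR} and \eqref{eq:rhophi} reads
\begin{equation}\label{eq:cont}
\d\ln V=-\frac{\d\rho}{\rho+P},
\end{equation}
so $\rho$ decreases strictly and can serve as the clock. A history is then a function $T(\rho)\le\Theta(\rho)$, where $\Theta$ is defined by $\rho_R(\Theta)=\rho$. The advantage of this clock is that $H$ and $\Theta$ are the same functions of $\rho$ in every history. The history enters only through $R(T)$ and through
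\begin{equation}
P=p_R(T)+w\,[\rho-\rho_R(T)] .
\end{equation}

By Eq.~\eqref{eq:thermo}, $\d\ln s(\Theta)=\d\rho/[\rho+p_R(\Theta)]$. We add this to Eq.~\eqref{eq:cont} and use that $Vs(\Theta)\to1$ at late times, which gives
\begin{equation}\label{eq:V}
V(\rho)=\frac{1}{s(\Theta)}\exp\!\int_0^\rho\!\left[\frac{\d\rho'}{\rho'+p_R(\Theta)}-\frac{\d\rho'}{\rho'+P}\right],
\end{equation}
with $\Theta$ and $P$ evaluated at $\rho'$ under the integral. Equation~\eqref{eq:Y} becomes
\begin{equation}\label{eq:functional}
Y=\int_0^{\rhoend}\frac{\d\rho}{3H(\rho)}\;V(\rho)\;\frac{R(T)}{\rho+P}.
\end{equation}
This expression is exact and includes all entropy dilution.

Let us raise $T$ at fixed $\rho$. By Eq.~\eqref{eq:w},
\begin{equation}
0\le\frac{\partial P}{\partial T}=s\left(1-\frac{w}{c_s^2}\right)\le s .
\end{equation}
The pressure does not decrease, so by Eq.~\eqref{eq:V} neither does $V$ at any density. Furthermore, $\rho+P=Ts+(1+w)\rho_\phi\ge Ts$, so that
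\begin{equation}
\frac{\partial\ln(\rho+P)}{\partial T}\le\frac1T\le\frac{\d\ln R}{\d T}.
\end{equation}
The last factor in Eq.~\eqref{eq:functional} does not decrease either. For two histories $A$ and $B$ with the same $w$, we have thus shown that
\begin{equation}\label{eq:comparison}
T_A\le T_B\ \text{for all }\rho\ \Rightarrow\ V_A\le V_B,\ \ Y_A\le Y_B .
\end{equation}
Different values of $\rhoend$ are covered by setting $T=0$ above $\rhoend$. To maximize the yield under a constraint, it is now enough to find the hottest profile $T(\rho)$ that the constraint permits.

As a first application, suppose that the decay rate never exceeds $\Gamma_0$, so that $Q\le\Gamma_0\rho_\phi$. Then
\begin{equation}
-\frac{\d\rho_R}{\d\rho}\le\frac{\Gamma_0(\rho-\rho_R)-3H(\rho_R+p_R)}{3H(\rho+P)},
\end{equation}
with equality for the constant width $\Gamma_0$. The right-hand side depends only on $\rho$ and $\rho_R$, and it is locally Lipschitz in $\rho_R$ because $c_s^2$ is bounded. Both histories start from $\rho_R=0$ at $\rhoend$. A solution of the inequality then stays below the solution of the equation, and Eq.~\eqref{eq:comparison} gives
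\begin{equation}\label{eq:width}
Y[\Gamma(t)\le\Gamma_0]\le Y[\Gamma=\Gamma_0].
\end{equation}

As a second application, fix $\Tmax$, with $w=0$ and constant $g_\star$. The hottest profile is $T=\min\{\Tmax,\Theta\}$. This is a plateau of the type studied in Ref.~\cite{Cosme2}, sustained by $Q=3HTs$. On the plateau $P=\rho_m/3$, where $\rho_m=\rho_R(\Tmax)$. Equation~\eqref{eq:cont} gives $u\equiv Vs_m=4\rho_m/(3\rho+\rho_m)$, and hence $H_R^2/H^2=3u/(4-u)$. By Eq.~\eqref{eq:Y}, the coefficient $1/3$ in Eq.~\eqref{eq:general} is replaced in this class by the optimal value
\begin{equation}\label{eq:plateau}
\frac13\int_0^1\sqrt{\frac{3u}{4-u}}\,\d u=\frac{2\pi}{3\sqrt3}-1\simeq0.209 .
\end{equation}

\subsection{The largest abundance at fixed $\Trh$}

Fix $\Trh$, and set $\rho_1=2\rho_R(\Trh)$ and $T_1=\Theta(\rho_1)$. The plasma holds less than half of the energy before equality, and at most all of it afterwards. Every inflaton history with this $\Trh$ therefore lies below the profile
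\begin{equation}\label{eq:extremal}
\rho_R=\begin{cases}\rho/2,&\rho>\rho_1,\\ \rho,&\rho<\rho_1 .\end{cases}
\end{equation}
For this profile, the range $\rho<\rho_1$ has $V=1/s$ and contributes $\Yinst(T_1)$. In the range $\rho>\rho_1$ one has $H=\sqrt2H_R$, and Eq.~\eqref{eq:cont} gives
\begin{equation}\label{eq:Vstar}
V_*(T)=\frac1{s(T_1)}\exp\left[-\int_{\Trh}^{T}\frac{2\,\d\rho_R}{(2+w)\rho_R+p_R}\right].
\end{equation}
The comparison principle yields our main result, $Y\le Y_\mathrm{max}(\Trh)$, with
\begin{equation}\label{eq:Ymax}
\boxed{\;Y_\mathrm{max}=\Yinst(T_1)+\int_{\Trh}^\infty\!\d T\,\frac{R}{3\sqrt2H_R}\left|\frac{\d V_*}{\d T}\right|\;}
\end{equation}
This holds for the full SM equation of state and for any $Q(t)$.

To see that the bound cannot be lowered, write $\rho_R=\Omega\rho$. Equations~\eqref{eq:rhoR} and \eqref{eq:rhophi} give
\begin{equation}
Q=3H(1-\Omega)(p_R-w\rho_R)+\rho\,\dot\Omega .
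\end{equation}
Since $p_R\ge w\rho_R$, any non-decreasing $\Omega(t)$ is realized with $Q\ge0$. Let $\Omega$ rise from zero to $\frac12-\delta$ while $\rho$ falls to $(1-\delta)\rhoend$, and stay there until $\rho=(1+\delta)\rho_1$. Let it then cross $\frac12$ at $\rho_1$ and reach unity at $(1-\delta)\rho_1$. This history has the required $\Trh$. As $\delta\to0$ and $\rhoend\to\infty$, its yield tends to $Y_\mathrm{max}$ by dominated convergence. In practice $\rhoend^{1/4}$ need only lie well above the temperatures at which DM is produced.

For $w=0$ and constant $g_\star$, the extremal inflaton decays at the rate $H/2$ until equality, and suddenly afterwards. An epoch with constant energy fractions is known as stasis, and Dienes \textit{et al.}~\cite{Stasis} showed that a tower of decaying particles can sustain one. Here it arises as the solution of the optimization problem.

Equation~\eqref{eq:Ymax} becomes explicit when $g_\star$ is constant and the SM masses are negligible, as is the case above the electroweak scale. Then $R\propto T^4I(m_\chi/T)$, where (Appendix~\ref{app:integrals})
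\begin{equation}\label{eq:I}
I(x)=x^2K_1^2+x^3K_0K_1-x^4(K_1^2-K_0^2)
\end{equation}
and the Bessel functions have argument $x$. We define
\begin{equation}
M_\nu(x)=\int_0^x\xi^\nu I(\xi)\,\d\xi,\quad N=M_0(\infty)=\frac{27\pi^2}{256},
\end{equation}
and measure yields by $y=Y/Y_\infty$. With $x=m_\chi/T$, we have
\begin{equation}
\frac{R}{sH_R}=Y_\infty\frac{xI(x)}{N},\qquad \yinst(x)=1-\frac{M_0(x)}{N}.
\end{equation}
Moreover $T_1=2^{1/4}\Trh$, and Eq.~\eqref{eq:Vstar} reduces to
\begin{equation}\label{eq:nu}
V_*=\frac{2^{-3/4}}{s(T)}\left(\frac{\Trh}{T}\right)^{\nu},\qquad \nu=\frac{3(1-3w)}{7+3w}.
\end{equation}
Using $|\d V_*/\d T|=(3+\nu)V_*/T$ and setting $x=m_\chi/\Trh$, we obtain
\begin{equation}\label{eq:ymax}
y_\mathrm{max}(x)=\yinst\big(2^{-1/4}x\big)+\frac{3+\nu}{3\cdot2^{5/4}}\,\frac{M_\nu(x)}{N\,x^{\nu}} .
\end{equation}
A quadratic potential has $\nu=3/7$ and $M_{3/7}(\infty)\simeq0.842$. Up to exponentially small terms,
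\begin{equation}\label{eq:asym}
y_\mathrm{max}\simeq0.389\left(\frac{\Trh}{m_\chi}\right)^{3/7},\qquad m_\chi\gtrsim5\,\Trh .
\end{equation}

This suppression is much milder than the known ones. Instantaneous reheating gives a factor $e^{-2m_\chi/\Trh}$, and a constant width gives $(\Trh/m_\chi)^7$~\cite{Chung}. The power-law family of Ref.~\cite{BFZ} has $T\propto a^{-\gamma}$ and, for $w=0$, $H\propto a^{-3/2}$. Inserting it in Eq.~\eqref{eq:Y} gives the exponent $9/(2\gamma)-5$. Since early inflaton domination requires $\gamma\le3/4$, this exponent is at least 1. A scan of that family therefore misses the optimum, because it leaves out the effect of the plasma pressure on the expansion.

\subsection{The direct detection constraints}

Let $\sigmae^\mathrm{FI}$ be the cross section for which $Y_\infty=\Yobs$, and let $\sigmae^\mathrm{lim}$ be the experimental limit. The ratio $y$ does not depend on $\kappa$, so the observed abundance requires $\sigmae=\sigmae^\mathrm{FI}/y$. A history is compatible with direct detection exactly when
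\begin{equation}\label{eq:criterion}
y\ge r(m_\chi)\equiv\frac{\sigmae^\mathrm{FI}}{\sigmae^\mathrm{lim}} .
\end{equation}
We take from the literature that $r>1$ for $3.5~\mathrm{MeV}\lesssim m_\chi\lesssim1$~GeV~\cite{DAMIC,Bertou} and for $10~\mathrm{GeV}\lesssim m_\chi\lesssim3$~TeV~\cite{BFZ}. Equation~\eqref{eq:general} states that $y\le1$. In these two windows, \emph{no general history allows freeze-in to supply all of the DM}. A fraction $f_\chi$ of the DM must obey $f_\chi\le\sigmae/\sigmae^\mathrm{FI}$ and $f_\chi\sigmae\le\sigmae^\mathrm{lim}$, hence $f_\chi\le r^{-1/2}$. The subcomponent limits of Ref.~\cite{Cerdeno} are thus also independent of the history.

Where $r<1$, let $\Tinst$ be the instantaneous-reheating limit, defined by $\Yinst(\Tinst)=rY_\infty$. If $h/s^{2/3}$ is non-decreasing below $\Tinst$, Eq.~\eqref{eq:threehalves} gives
\begin{equation}\label{eq:twothirds}
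\Tmax\ge\tfrac23\,\Tinst
\end{equation}
in every general history. For masses of a few GeV the condition holds, up to the slow variation of $g_\star$, as long as $\Tinst\lesssim38$~GeV (Appendix~\ref{app:Z}). Instantaneous-reheating limits from electron recoils~\cite{Bertou,Boddy} can therefore be carried over to any cosmology at the cost of this factor.

Equation~\eqref{eq:width} costs no factor at all. A lower limit on a constant inflaton width is also a lower limit on $\sup_t\Gamma(t)$, and it is the optimal one. This applies to the constant-width analysis of Ref.~\cite{Bertou}, to the accuracy of the broken power law used there.

Above the upper edge $m_c\simeq3$~TeV of the LZ window, everything can be evaluated in closed form. Both $Y_\infty/\kappa^2$ and $\Yobs$ scale as $1/m_\chi$, so $\sigmae^\mathrm{FI}$ is constant. The recoil rate scales as $\kappa^2/m_\chi$, because the DM is much heavier than a xenon nucleus. Hence $r\simeq m_c/m_\chi$. With $x=m_\chi/\Tmax$, Eqs.~\eqref{eq:general} and \eqref{eq:criterion} give
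\begin{equation}\label{eq:Tmaxclosed}
\frac{m_c}{\Tmax}\le x\left[\yinst(x)+\frac{xI(x)}{3N}\right].
\end{equation}
The right-hand side peaks at $0.42$, near $x\simeq0.95$. Masses between 10~GeV and $m_c$ are excluded outright, so for every general history
\begin{equation}\label{eq:7TeV}
m_\chi\gtrsim10~\mathrm{GeV}\ \Rightarrow\ \Tmax\gtrsim2.4\,m_c\simeq7~\mathrm{TeV}.
\end{equation}
The TeV scale is set by the recast of Ref.~\cite{BFZ}. What is new is that the bound requires no model of reheating. It will grow in proportion to $m_c$ as the limits improve.

\subsection{Constraint on $\Trh$}

By the comparison principle, $Y_\mathrm{max}$ increases with $\Trh$. Define $\Trh^\mathrm{min}$ by
\begin{equation}\label{eq:Tmin}
Y_\mathrm{max}(\Trh^\mathrm{min})=r\,Y_\infty .
\end{equation}
Below $\Trh^\mathrm{min}$, every inflaton history is excluded. Above it, the histories constructed after Eq.~\eqref{eq:Ymax} give the observed abundance with an allowed cross section. Equation~\eqref{eq:Tmin} is therefore the strongest bound on $\Trh$ that direct detection can provide without an assumption on the decay law. For a quadratic potential, Eq.~\eqref{eq:asym} gives
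\begin{equation}\label{eq:TRH}
\Trh^\mathrm{min}\simeq9.1\,m_\chi\,r^{7/3}\simeq1.3~\mathrm{TeV}\left(\frac{30~\mathrm{TeV}}{m_\chi}\right)^{4/3}.
\end{equation}
This form applies for $r\lesssim0.2$ and $\Trh$ above the electroweak transition, which corresponds at present to $15\lesssim m_\chi/\mathrm{TeV}\lesssim140$.

\begin{table}[t]
\caption{\label{tab:bounds}Lower bounds in TeV, for $r=3~\mathrm{TeV}/m_\chi$. The column $\Tinst$ assumes instantaneous reheating, refers to the temperature just after the decay, and is shown for comparison. The next three columns follow from Eqs.~\eqref{eq:general}, \eqref{eq:plateau} and \eqref{eq:ymax}. The last two are optimal within their class.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_\chi$ & $r$ & $\Tinst$ & $\Tmax$ & $\Tmax$ & $\Trh$\\
(TeV) & & & general & $w=0$ & $w=0$\\
\hline
4 & 0.75 & 15 & 10 & 12 & 7.4\\
6 & 0.50 & 10 & 7.2 & 8.2 & 4.7\\
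10 & 0.30 & 10 & 7.7 & 8.6 & 4.0\\
30 & 0.10 & 18 & 14 & 15 & 1.3\\
100 & 0.03 & 42 & 34 & 36 & 0.25
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:bounds} collects representative values. They inherit the uncertainty of the recast through $m_c$, and they omit quantum statistics, an effect of order 10\%~\cite{BFZ}. The growth of the bound with $m_\chi$ found in Ref.~\cite{Bertou} survives as a statement about $\Tmax$, but not about $\Trh$. At $m_\chi=100$~TeV, viable histories reheat more than a hundred times below $\Tinst$. Even so, none of them comes within four orders of magnitude of the nucleosynthesis limit of a few MeV.

Equation~\eqref{eq:ymax} also shows how the constraint depends on the potential. For every $w<1/3$ one has $\nu>0$, so any limit on $\sigmae$ bounds $\Trh$ from below. For a quartic potential, $\nu=0$ and $y_\mathrm{max}\to2^{-5/4}$ as $\Trh\to0$. At constant $g_\star$, a bound independent of the decay law then exists only if $r>2^{-5/4}\simeq0.42$.

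\section{Inflaton-seeded freeze-in}\label{sec:seed}

\subsection{The inflaton decay}

Since no change of history reopens the excluded windows, a second source of $\chi$ is needed there. Reference~\cite{Bertou} considers the decay of a quadratic inflaton of mass $m_\phi$ into DM, at constant width. We again leave the decay law free, and let $B\ll1$ be the fraction of all inflaton quanta that end as a $\chi\bar\chi$ pair. The initial number density of quanta is $\rhoend/m_\phi$, so the seeded yield is
\begin{equation}\label{eq:seed}
Y_\phi=\frac{2B}{m_\phi}\,\rhoend\,V(\rhoend).
\end{equation}
The usual estimate $\rhoend V(\rhoend)\simeq\frac34\Trh$ recovers the result of Ref.~\cite{Bertou}, up to their numerical factor $1.2$.

By Eq.~\eqref{eq:comparison}, $V(\rhoend)$ is largest for the profile~\eqref{eq:extremal}. On that profile $P\le\rho/6$ for $\rho>\rho_1$, so Eq.~\eqref{eq:cont} gives $V(\rhoend)\le(\rho_1/\rhoend)^{6/7}/s(T_1)$. Hence
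\begin{equation}\label{eq:seedmax}
Y_\phi\le\frac{2B}{m_\phi}\,\frac{\rho_1}{s(T_1)}\left(\frac{\rhoend}{\rho_1}\right)^{1/7}.
\end{equation}
For constant $g_\star$ the extremal profile saturates this bound, and $\rho_1/s(T_1)=\frac34\,2^{1/4}\Trh$.

\subsection{Analysis}

The two sources together give the observed abundance if
\begin{equation}
y\,\frac{\sigmae}{\sigmae^\mathrm{FI}}+\frac{Y_\phi}{\Yobs}=1 .
\end{equation}
The first term is at most $y_\mathrm{max}/r$. Inserting Eq.~\eqref{eq:seedmax} at constant $g_\star$, we find
\begin{multline}\label{eq:B}
B\ge2.4\times10^{-10}\,\frac{m_\phi}{\Trh}\left(\frac{1~\mathrm{GeV}}{m_\chi}\right)\\
\times\left(\frac{H_\mathrm{RH}}{H_\mathrm{end}}\right)^{2/7}\left[1-\frac{y_\mathrm{max}}{r}\right],
\end{multline}
where $H_\mathrm{RH}$ and $H_\mathrm{end}$ are the Hubble rates at equality and at the end of inflation. A single history maximizes both sources, so this limit is optimal when $\rhoend^{1/4}$ lies well above the production temperatures. The bracket is positive for $\Trh<\Trh^\mathrm{min}$, and it is at least $1-1/r$ throughout the excluded windows. Free-streaming constraints on the decay products apply in addition and are not included here.

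\section{Conclusion}\label{sec:conclusion}

We have determined what direct detection implies for dark-photon freeze-in when the reheating history is left free. The standard cosmology maximizes the abundance, so the windows excluded by DAMIC-M, PandaX and LZ stay closed in every general history. Outside these windows the data bound the highest temperature of the plasma, which must exceed about 7~TeV for any DM mass above 10~GeV.

For inflaton histories, the abundance increases with the temperature reached at each Hubble rate. This gives the optimal limits on the largest decay rate, on $\Tmax$, on $\Trh$ and on the inflaton branching ratio. The limit on $\Trh$ is set by a stasis epoch with equal energy fractions, followed by sudden decay. The main inequalities use only property~\eqref{eq:mono}, so they apply to other infrared-dominated freeze-in models that share it.

We have evaluated Eq.~\eqref{eq:Ymax} only above the electroweak scale. For masses between 1 and 10~GeV it remains valid, but requires a quadrature with the full rate and equation of state. We have also not found the optimal limit on $\Trh$ for $w>1/3$, where the comparison principle does not apply, although Eq.~\eqref{eq:general} still does.

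\appendix

\section{The $Z$ resonance}\label{app:Z}

Near the $Z$ pole, $W(\hat s)$ is not monotonic. However, each value of $\hat s$ enters Eq.~\eqref{eq:rate} through $TK_1(z)$, with $z=\sqrt{\hat s}/T$, and
\begin{equation}
\frac{\d\ln[TK_1(z)]}{\d\ln T}=2+z\,\frac{K_0(z)}{K_1(z)},
\end{equation}
which increases with $z$. For $\sqrt{\hat s}\gtrsim m_Z$ and $T\le T_\mathrm{EW}\simeq150$~GeV, one has $z\gtrsim0.61$ and this slope exceeds $2.3$. The slope of $H_R$ is $2+\frac12\,\d\ln g_\star/\d\ln T$. It is smaller than $2.3$ above 1~GeV, and at most 4 below, where $z>90$. The resonance therefore obeys Eq.~\eqref{eq:mono} throughout the broken phase. Its slope exceeds 4 for $z>2.4$, so its contribution to $R/T^4$ increases up to $T\simeq38$~GeV.

The resonance is usually switched off above $T_\mathrm{EW}$~\cite{Bertou}, which makes $h$ drop there. To restore Eq.~\eqref{eq:mono}, we hold the resonant part $h_Z$ constant above $T_\mathrm{EW}$. By Eq.~\eqref{eq:Yinst}, this adds $h_Z/s$, evaluated at $T_\mathrm{EW}$, to $Y_\infty$. For a narrow pole and constant $g_\star$, the addition relative to the resonant yield is
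\begin{equation}
\frac{z^4K_1(z)}{3\int_z^\infty z'^3K_1(z')\,\d z'}\bigg|_{z=0.61}\simeq0.013 .
\end{equation}
The pole plays no role in Table~\ref{tab:bounds}, where $2m_\chi\gg m_Z$.

\section{Rate integrals}\label{app:integrals}

For massless initial states, we set $\sqrt{\hat s}=2m_\chi t$ in Eq.~\eqref{eq:rate}. This gives $R\propto T^4I(x)$, with
\begin{equation}\label{eq:Iint}
I(x)=4x^3\int_1^\infty\!\d t\,\sqrt{t^2-1}\left(t+\frac1{2t}\right)K_1(2xt)
\end{equation}
and $I(0)=1$. With $t=\cosh\theta$, the factor multiplying $K_1\,\d\theta$ under the integral is
\begin{equation}
\frac{\cosh3\theta-\cosh\theta}{4}+\frac{\cosh\theta}{2}-\frac1{2\cosh\theta}.
\end{equation}
We use the product formula~\cite{DLMF}
\begin{equation}
K_\mu K_\lambda=2\int_0^\infty\! K_{\mu+\lambda}(2x\cosh\theta)\cosh[(\mu-\lambda)\theta]\,\d\theta .
\end{equation}
The first term contributes $\frac12x^3(K_2-K_0)K_1=x^2K_1^2$ to $I$, and the second contributes $x^3K_0K_1$. The third contributes $-2x^2L$, where $L=\int_0^\infty xK_1(2x\cosh\theta)\,\d\theta/\cosh\theta$. The identity $(zK_1)'=-zK_0$ and the product formula give $L'=-xK_0^2$. Since $L$ vanishes at infinity, $L=\frac12x^2(K_1^2-K_0^2)$. This proves Eq.~\eqref{eq:I}.

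For the complete moments, we integrate Eq.~\eqref{eq:Iint} over $x$ first, using~\cite{DLMF}
\begin{equation}
\int_0^\infty x^{\nu+3}K_1(2xt)\,\d x=\frac{\Gamma(\frac{\nu+3}2)\Gamma(\frac{\nu+5}2)}{4\,t^{\nu+4}} .
\end{equation}
The remaining integrals are $\int_1^\infty t^{-k}\sqrt{t^2-1}\,\d t=\frac12\mathrm{B}(\frac k2-1,\frac32)$, with $\mathrm{B}$ the beta function and $k=\nu+3$ or $\nu+5$. The result is
\begin{equation}\label{eq:moments}
M_\nu(\infty)=\frac{3\sqrt\pi}{8}\,\frac{\Gamma(\frac{\nu+1}2)\,\Gamma(\frac{\nu+5}2)^2}{\Gamma(\frac{\nu+6}2)} .
\end{equation}
Table~\ref{tab:integrals} lists the incomplete moments, obtained from tabulated Bessel functions by Simpson's rule. Table~\ref{tab:bounds} follows by interpolation, and from Eq.~\eqref{eq:TRH} for its last two values of $\Trh$.

\begin{table}[h]
\caption{\label{tab:integrals}The rate function and its moments. The last row is Eq.~\eqref{eq:moments}.}
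\begin{ruledtabular}
\begin{tabular}{cccc}
$x$ & $I(x)$ & $M_0(x)$ & $M_{3/7}(x)$\\
\hline
0.2 & 0.948 & 0.196 & 0.069\\
0.4 & 0.829 & 0.375 & 0.174\\
0.6 & 0.688 & 0.527 & 0.287\\
0.8 & 0.551 & 0.650 & 0.392\\
1.0 & 0.431 & 0.748 & 0.486\\
1.2 & 0.330 & 0.824 & 0.564\\
1.6 & 0.186 & 0.925 & 0.680\\
2.0 & 0.100 & 0.980 & 0.751\\
2.4 & 0.053 & 1.010 & 0.792\\
3.0 & 0.019 & 1.030 & 0.823\\
$\infty$ & 0 & 1.041 & 0.842
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{FI} J.~McDonald, Phys. Rev. Lett. \textbf{88}, 091304 (2002); L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West, JHEP \textbf{03} (2010) 080.
\bibitem{Benchmark} X.~Chu, T.~Hambye and M.~H.~G.~Tytgat, JCAP \textbf{05} (2012) 034; R.~Essig, J.~Mardon and T.~Volansky, Phys. Rev. D \textbf{85}, 076007 (2012).
\bibitem{Bhattiprolu} P.~N.~Bhattiprolu, R.~McGehee and A.~Pierce, arXiv:2312.14152.
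\bibitem{DAMIC} K.~Aggarwal \textit{et al.} (DAMIC-M), arXiv:2503.14617.
\bibitem{PandaX} PandaX Collaboration, arXiv:2507.11930.
\bibitem{Bertou} X.~Bertou, O.~Deligny, M.~Gross, Y.~Mambrini and I.~Mellouki, arXiv:2606.12408.
\bibitem{Hambye} T.~Hambye, M.~H.~G.~Tytgat, J.~Vandecasteele and L.~Vanderheyden, Phys. Rev. D \textbf{98}, 075017 (2018).
\bibitem{BFZ} N.~Bernal, C.~S.~Fong and \'O.~Zapata, arXiv:2412.04550.
\bibitem{Cosme1} C.~Cosme, F.~Costa and O.~Lebedev, Phys. Rev. D \textbf{109}, 075038 (2024).
\bibitem{Boddy} K.~K.~Boddy, K.~Freese, G.~Montefalcone and B.~Shams Es Haghi, arXiv:2405.06226.
\bibitem{Cerdeno} D.~Cerde\~no, P.~Foldenauer, R.~L\'opez No\'e and \'O.~Zapata, arXiv:2603.16863.
\bibitem{Nonstandard} R.~T.~Co, F.~D'Eramo, L.~J.~Hall and D.~Pappadopulo, JCAP \textbf{12} (2015) 024; F.~D'Eramo, N.~Fernandez and S.~Profumo, arXiv:1712.07453.
\bibitem{Timedep} R.~T.~Co, E.~Gonzalez and K.~Harigaya, JCAP \textbf{11} (2020) 038; B.~Barman, N.~Bernal, Y.~Xu and \'O.~Zapata, arXiv:2202.12906.
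\bibitem{Cosme2} C.~Cosme, F.~Costa and O.~Lebedev, JCAP \textbf{06} (2024) 031.
\bibitem{General} N.~Bernal, S.~Mukherjee and J.~Unwin, arXiv:2604.00210; K.~Deka, arXiv:2606.17155 and arXiv:2610.18974.
\bibitem{Borsanyi} S.~Bors\'anyi \textit{et al.}, Nature \textbf{539}, 69 (2016).
\bibitem{Gondolo} P.~Gondolo and G.~Gelmini, Nucl. Phys. B \textbf{360}, 145 (1991).
\bibitem{Stasis} K.~R.~Dienes, L.~Heurtier, F.~Huang, D.~Kim, T.~M.~P.~Tait and B.~Thomas, arXiv:2111.04753.
\bibitem{Chung} D.~J.~H.~Chung, E.~W.~Kolb and A.~Riotto, Phys. Rev. D \textbf{60}, 063504 (1999).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Eqs.~10.32.17 and 10.43.19.
\end{thebibliography}

\end{document}
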